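# Diffusion of Surviving Phase Singularities in Gaussian Speckle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the diffusion of phase singularities from the statistics of the transmitted field. The field is Gaussian, with the time-of-flight distribution of a diffusive slab, and singularities are tracked with a finite but arbitrarily fine resolution. We prove that the fraction surviving a frequency shift approaches a single exponential and that the displacement of the survivors becomes Gaussian. Their mean-square displacement is linear in the shift, up to a constant and corrections smaller than any power. The inverse relation between the singularity and photon diffusion coefficients, previously inferred from scaling and simulations, follows exactly.

*OCIS codes:* (030.6140) Speckle; (030.6600) Statistical optics; (260.6042) Singular optics; (290.4210) Multiple scattering.

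The way a speckle pattern changes is a record of the medium that produced it. Fluctuations in time measure the motion of scatterers in suspensions and the flow of blood in tissue [1,2]. Variation with frequency gives the time-of-flight distribution in a static sample, and hence the photon diffusion coefficient $D_{\rm p}$ [3,4].

These changes can also be read from phase singularities, the nulls of the field, which appear and disappear in pairs of opposite charge [5]. Their density, velocity distribution and pair velocity correlations are known [6–8]. Their motion over a whole lifetime is known from measurements and simulations. Cheng, Lockerman and Genack [9] observed a mean-square displacement that grows linearly with frequency shift, with diffusion coefficient $D'_{\rm s}$. They argued by scaling that $4D'_{\rm s}D_{\rm p}=CL_{\rm eff}^2$, where $L_{\rm eff}$ is the effective sample length, and obtained $C=0.11\pm0.1$ numerically. De Angelis *et al.* [10] found an exponential tail in the lifetimes, and vortex lines in simulated three-dimensional speckle scale as random walks [11]. Gong *et al.* [12], by contrast, reported subdiffusion and non-Gaussian displacements in light scattered by a viscoelastic gel. To our knowledge, none of these laws has been derived from the field statistics. The survivors are a small and biased sample, so their velocities are not stationary. The field is also analytic in frequency, so limit theorems for processes that forget their past do not apply.

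In this Letter, we prove exponential survival, linear growth of the mean-square displacement and a Gaussian limit, and we obtain the relation of Ref. [9] as a consequence. We show that a surviving trajectory splits exactly into independent pieces. The use of renewal points comes from Ornstein–Zernike theory [13], and the replacement of long memory by memory of random range comes from Refs. [14,15]. The main additional step is a way to join two trajectories in a field that contains only positive delay times.

We measure frequency by $s=2\pi\nu L_{\rm eff}^2/D_{\rm p}$ and delay time $t$ in units of $L_{\rm eff}^2/D_{\rm p}$. One polarization component of the output is modeled as a circular Gaussian field on the plane, with

$$
\langle E(\mathbf r,s)E^*(\mathbf 0,0)\rangle=\int\Pi(q)e^{i\mathbf q\cdot\mathbf r}d^2q\int P(t)e^{its}dt. \tag{1}
$$

Units are chosen so that the mean intensity and the density of singularities equal one. The angular spectrum $\Pi$ is isotropic, has finite moments of all orders and is positive on some open set. Any circular aperture qualifies. For a diffusive slab, $P$ vanishes for $t\le0$ and otherwise

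$$
P(t)=2\pi^2\sum_{n\ge1}(-1)^{n+1}n^2e^{-\pi^2n^2t}. \tag{2}
$$

We use only two properties of $P$. First, $\sqrt P$ is a Schwartz function, meaning that it is smooth and all its derivatives decay faster than any power. Second, the set $I$ where $P>0$ is $(0,\infty)$ or the whole line.

Equation (2) has both properties. It is the derivative of the theta function $\prod_{m\ge1}(1-e^{-2m\pi^2t})(1-e^{-(2m-1)\pi^2t})^2$, so it is positive for $t>0$. It decays exponentially at large $t$. Poisson summation gives $P\sim t^{-5/2}e^{-1/(4t)}/(2\sqrt\pi)$ at small $t$, as the first term of a series that can be differentiated termwise. Absorbing slabs are covered as well. So are dynamic samples with, for example, a Gaussian Doppler spectrum, when $s$ is read as time.

We next specify the tracking. At a null, let $J$ be the Jacobian of $({\rm Re}\,E,{\rm Im}\,E)$ and $\sigma$ its smaller singular value. Let $H$ be the largest modulus of a second directional derivative of $E$ in the plane within unit distance of the null. Define

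$$
Q=\max\{1/\sigma,\ |\partial_sE|,\ H\}. \tag{3}
$$

A null with $Q<B$, where $B>1$, has a gradient above $1/B$ in every direction and a speed below $B^2$. By Taylor's theorem, no other null lies within $B^{-2}$ of it. These three conditions correspond to the noise floor, frequency step and pixel size of a measurement.

Fix any $1\le B_0<B$. A null is followed without loss while $Q\le B_0$, is dropped if $Q$ reaches $B$, and is lost in between at the rate

$$
\Gamma=\left(\frac{Q-B_0}{B-Q}\right)^2. \tag{4}
$$

The two thresholds may be arbitrarily large and arbitrarily close together. Let $\Lambda(T)=\int_0^T\Gamma\,ds$, with $\Lambda=\infty$ once $Q$ has reached $B$, which happens before any annihilation. The surviving fraction $S(T)$ is the average of $e^{-\Lambda(T)}$ over the nulls present at $s=0$. We write $\langle\cdot\rangle_T$ for averages over the survivors and $\mathbf R$ for their displacement.

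**Theorem.** *There are constants $A,\lambda,D>0$ and $b$ such that, as $T\to\infty$,*

$$
S(T)=Ae^{-\lambda T}\,[1+O(T^{-\infty})],\qquad \langle R^2\rangle_T=4DT+b+O(T^{-\infty}), \tag{5}
$$

*where $O(T^{-\infty})$ is smaller than any power of $1/T$. The vector $\mathbf R/\sqrt{2DT}$ converges, with all its moments, to the standard two-dimensional Gaussian.*

Equation (2) contains no parameters. The number $D$ therefore depends only on the shape of $\Pi$ and on the dimensionless thresholds. Writing $4DT=4D'_{\rm s}\Delta\nu$ gives

$$
D_{\rm p}=\frac{CL_{\rm eff}^2}{4D'_{\rm s}},\qquad C=8\pi D, \tag{6}
$$

with the same $C$ for all nonabsorbing slabs observed at the same resolution in these units.

We begin the proof by expressing the problem in independent variables. It suffices to follow positive charges, since negative charges are their mirror images. We take $T$ to be an integer until the last step. The sign $\lesssim$ denotes an inequality up to a constant factor.

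Let $r_1=1/(2B^2)$ and $r_0=B^2+1$. Let $\psi(\mathbf r)=\exp[-r^2/(r_1^2-r^2)]$ for $r<r_1$, and $\psi=0$ otherwise. At most one positive null with $Q<B$ starts within $r_1$ of the origin. If there is one, with trajectory $\mathbf X(s)$, set

$$
w(E,\mathbf y)=\psi(\mathbf X(0))\,\psi(\mathbf X(1)-\mathbf y)\,e^{-\Lambda(1)}\equiv e^{-V}. \tag{7}
$$

Otherwise set $w=0$.

Introduce markers $\mathbf x_n$, $n\in\mathbb Z$, with $\mathbf x_0=0$. Their steps $\mathbf y_n=\mathbf x_{n+1}-\mathbf x_n$ are independent of each other and of $E$, and are uniform in the disc of radius $r_0$. Let $w_n=e^{-V_n}$ be Eq. (7) evaluated for the field seen from $(\mathbf x_n,n)$ and the step $\mathbf y_n$. The product of the $w_n$ vanishes unless a single trajectory passes within $r_1$ of every marker. Integrating over the markers gives

$$
Z_T(\mathbf k)\equiv\Big\langle e^{i\mathbf k\cdot\mathbf x_T}\prod_{n=0}^{T-1}w_n\Big\rangle=c_1c_2^T\,\tilde\psi(\mathbf k)^2\,S(T)\,\langle e^{i\mathbf k\cdot\mathbf R}\rangle_T. \tag{8}
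$$

Here $c_1>0$, $c_2=\int\psi^2d^2r/(\pi r_0^2)$, and $\tilde\psi$ is the normalized Fourier transform of $\psi$. Thus $\mathbf x_T$ is $\mathbf R$ plus an independent, bounded, isotropic error. We write $Z_T=Z_T(\mathbf 0)$.

The field is the convolution in $s$ of a Schwartz function $g$, whose Fourier transform is $\hat g=\sqrt{2\pi P}$, with noise that is white in $s$ and has spatial spectrum $\Pi$. Splitting the noise into the intervals $[m,m+1]$ gives

$$
E(\mathbf r,s)=\sum_mF_m(\mathbf r-\mathbf x_m,s-m). \tag{9}
$$

By translation invariance, the pairs $(\mathbf y_m,F_m)$ are independent and identically distributed. We call them *layers*. For a large integer $j$, define

$$
\|F\|_j=\sup_{\mathbf r,s}\frac{(1+|s|)^j}{(1+r)^{1/j}}\max_{|\alpha|\le j}|\partial^\alpha F|,\qquad \xi_m=\|F_m\|_{j+1}. \tag{10}
$$

These norms are almost surely finite, by the Sobolev inequality on unit cubes and the decay of $g$. Sets of bounded $\xi$ are precompact in $\|\cdot\|_j$, by the Arzelà–Ascoli theorem.

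We use two standard facts about Gaussian measures [16]. Fernique's theorem gives $\langle e^{\xi}\rangle<\infty$. The support of the law of $F$ is the closure of the Cameron–Martin functions $\int_0^1g(s-s')u(s')ds'$, with $u\in L^2([0,1];\mathcal H)$. Here $\mathcal H$ is the Hilbert space of functions $\int\varphi(\mathbf q)e^{i\mathbf q\cdot\mathbf r}\Pi\,d^2q$ with $\int|\varphi|^2\Pi\,d^2q<\infty$, and its norm bounds every spatial derivative uniformly.

Elements of $\mathcal H$ approximate any $C^3$ function on a disc. Indeed, a compactly supported distribution orthogonal to $\mathcal H$ has an entire Fourier transform that vanishes on an open set, so it is zero.

Let $\|E\|$ be the $C^3$ norm on the cylinder $r\le r_0+2$, $0\le s\le1$. Layer $m$ contributes to the field seen from $(\mathbf x_n,n)$ an amount

$$
\lesssim\|F_m\|_j\,(1+|m-n|)^{1-j} \tag{11}
$$

in this norm. The following estimate converts this into a change of weight.

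**Lemma 1.** *There is a constant $p$ with the following property. Suppose that $v\ge2$, $V(E,\mathbf y)\le v$ and $\|E\|\le v$. If $\varepsilon=\|E'-E\|+|\mathbf y'-\mathbf y|\le v^{-p}$, then $|V(E',\mathbf y')-V(E,\mathbf y)|\le v^p\varepsilon$.*

*Proof.* Along the trajectory, $Q$ is Lipschitz in $s$ with constant $\lesssim v$. If $B-Q$ takes a small value $\mu$, it stays below $2\mu$ on an interval of length $\gtrsim\mu/v$. Then $v\ge\Lambda(1)\gtrsim1/(\mu v)$. Hence $B-Q\gtrsim v^{-2}$ throughout. Similarly, both arguments of $\psi$ lie a distance $\gtrsim1/v$ inside the edge of its support.

By the implicit function theorem, $E'$ has a trajectory within $O(\varepsilon)$ of $\mathbf X$, on which $Q$ differs by $O(v\varepsilon)$. In this range $|d\Gamma/dQ|\lesssim v^6$ and $|\nabla\ln\psi|\lesssim v^2$. So $V$ changes by $O(v^7\varepsilon)$, and a large $p$ absorbs the constants. ∎

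In particular, $w$ is continuous. We fix $j\ge4p+10$ and put $N=j/4-1$, which can be made as large as we wish.

We also need a crude lower bound on $Z_T$. Choose $\varphi_0\in\mathcal H$ close to $x+iy$ on the disc $r\le r_0+2$. The field $\varphi_0(\mathbf r)e^{2\pi is}$ is produced by identical Cameron–Martin layers with zero steps, and it has $w>0$. Require the layers within a fixed large distance of $[0,T]$ to be close to this layer. Require the others to have $\xi_m$ below a constant plus their distance from $[0,T]$. By Eq. (11) and Lemma 1, the $w_n$ are then bounded below. Hence

$$
Z_T\ge\gamma^T\quad\text{for some }\gamma>0. \tag{12}
$$

We now construct the renewal points. They depend on integers $K$ and $M$ and a mesh $\delta$, to be chosen in that order. Partition each shell $l-1<\xi\le l$ of the space of layers into finitely many sets of diameter at most $\delta$, measured by $|\mathbf y|+\|F\|_j$. Discard the sets of probability zero. The set containing a layer is its *label*.

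Let $w_n^{(k)}$ be the infimum of $w_n$ over all sequences of layers that

- equal the actual layers for $|m-n|\le k$,
- have the actual labels for $|m-n|\le M$, and
- obey $\xi_m\le K+4(m-n)^2$ for $|m-n|>\max(k,M)$.

Take independent variables $U_n$, uniform on $[0,1]$. Then $Z_T$ is the probability that $U_n<w_n$ for all $0\le n<T$, an event we again call survival. For an integer $c$, let $d(m,c)$ be the distance from $c$ to $[m,m+1]$. We call $c$ a *cut* if

$$
\xi_m\le K+d(m,c)^2\ \text{ for all }m,\qquad U_n<w_n^{(d(n,c))}\ \text{ for }0\le n<T. \tag{13}
$$

The *state* of a cut is the list of the $2M$ labels with $d(m,c)<M$. There are finitely many states.

If $|m-n|>d(n,c)$, then $d(m,c)\le2|m-n|$. The first condition in Eq. (13) therefore makes the actual layers admissible in the infimum, and it gives

$$
w_n^{(k)}\le w_n^{(k+1)}\le w_n\qquad\text{for }k\ge d(n,c). \tag{14}
$$

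When there are several cuts, it is thus enough to impose Eq. (13) on each index with respect to its nearest cut. That condition involves only the layers in the same piece and the states at the ends of the piece. The same data decide whether a point inside the piece is a further cut. Since the layers and the $U_n$ are independent, the probability factorizes exactly at cuts.

To express this, give each end of a stretch of $n$ layers either a state or the symbol $\circ$, which denotes a free end. Let $Z_n(a,a')$ be the probability that the stretch survives and that its non-free ends are cuts in the prescribed states. Layers beyond a non-free end are conditioned to have the prescribed labels and to obey the first condition in Eq. (13). Inconsistent prescriptions have weight zero. Then $Z_T=Z_T(\circ,\circ)$, and the probability of cuts at $c_1<\dots<c_l$ in states $a_1,\dots,a_l$ is

$$
Z_{c_1}(\circ,a_1)\,Z_{c_2-c_1}(a_1,a_2)\cdots Z_{T-c_l}(a_l,\circ). \tag{15}
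$$

Call a state $a$ *recurrent* if $Z_n(a,a)>0$ for some $n\ge1$. Let $f_n(a,a')$ be the part of $Z_n(a,a')$ with no interior cut in a recurrent state. Long stretches of this kind are rare.

**Lemma 2.** *The parameters $K$, $M$ and $\delta$ can be chosen so that, for all types of ends,*

$$
f_n(a,a')\lesssim n^{-N}Z_n(a,a')+(\gamma/4)^n. \tag{16}
$$

*Proof.* Given the layers, survival has probability $e^{-\sum V_m}$. Configurations with $\sum(\xi_m+V_m)>A_0n$, the sum running over the stretch, therefore have weight at most $e^{-A_0n/2}\langle e^{\xi/2}\rangle^n$. Choose $A_0$ to make this smaller than $(\gamma/4)^n$, and discard these configurations. Also discard those in which a layer beyond a free end has $\xi_m>d(m,c)^2$ for some $c$ in the middle third of the stretch. Their weight is $\lesssim e^{-n^2/9}$.

Call a point $c$ in the middle third *good* if $\xi_m\le K+d(m,c)^2$ for all $m$, and $V_m\le K+d(m,c)^2$ for all $m$ in the stretch. A layer in the stretch with $\xi_m+V_m=x>K$ spoils at most $2\sqrt x+2\le4x/\sqrt K$ points. Taking $K\ge(24A_0)^2$ leaves at least $n/6-1$ good points.

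Let $c$ be good and put $d=d(m,c)$. Both $V_m$ and the norm of the field seen from layer $m$ are $\lesssim(1+d)^2$. Consider any replacement of layers allowed in the definition of $w_m^{(d)}$. By Eq. (11), the layers farther than $\max(d,M)$ change this field by $\lesssim\max(d,M)^{4-j}$. The nearer layers change only if $d<M$, and their effect is then at most $\delta$ times a constant depending on $M$. Since $2p+4-j\le-j/2-1$, Lemma 1 gives, for large $M$ and then small $\delta$,

$$
w_m^{(d)}\ge w_m\exp[-(1+d)^{-j/2}]. \tag{17}
$$

Condition on the layers, on survival and on the end conditions. The $U_m$ are then independent, each uniform on an interval $[0,\bar w_m]$ with $\bar w_m\le w_m$. For large $n$, select $\lfloor\sqrt n/7\rfloor$ good points at least $\sqrt n$ apart.

For different selected points, the conditions in Eq. (13) with $d<\sqrt n/3$ involve disjoint sets of the $U_m$. They therefore hold independently, each with probability at least $\exp[-2\sum_{d\ge0}(1+d)^{-j/2}]>0$. The probability that any of the remaining conditions fails is $\lesssim\sqrt n\,(\sqrt n)^{1-j/2}=n^{-N}$.

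Except with conditional probability $O(n^{-N})$, there are thus more cuts than states. Some state then occurs twice, and by Eq. (15) it is almost surely recurrent. ∎

Equations (12) and (16) show that recurrent states exist. From here on, all states are understood to be recurrent.

We must now rule out separate families of long trajectories, which could, for example, drift in different directions. This requires joining one trajectory to another. A patch confined to a finite range of frequencies necessarily contains negative delay times, so it cannot simply be added to the field. However, multiplying $E$ by $e^{i\phi(s)}$ changes neither its nulls nor $Q$. A slow chirp can therefore carry the field to large positive delays, where the patch can be made.

**Lemma 3.** *For any states $a$ and $a'$, $Z_n(a,a')>0$ for some $n$. The set of $n$ with $Z_n(a,a)>0$ contains two consecutive integers. There is also a set of returns from $a$ to $a$, of positive weight, on which $\int\Gamma\,ds$ is bounded below by a positive constant.*

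*Proof.* Consider strings of a fixed number of layers, at least $M$, that realize a return from $a$ to $a$. Restrict them to a set $\Omega_a$ of positive probability on which the $\xi_m$ are bounded and the weights in Eq. (13) are bounded below. Pick a string in $\Omega_a$ whose every neighborhood meets $\Omega_a$ with positive probability. Repeating it gives a field $E_1$ with an endless trajectory and $\inf w_n>0$. Construct $E_2$ from $a'$ in the same way.

Place a junction between strings of $E_1$ at $s=0$, and one of $E_2$ at a large integer $s=\tau$, both with their marker at the origin. Let $E_0$ be the sum of the terms of Eq. (9) for $E_1$ with $m<\tau/2$ and for $E_2$ with $m\ge\tau/2$. By Eq. (11), $E_0$ has a trajectory close to that of $E_1$ for $s\le1$, and one close to that of $E_2$ for $s\ge\tau-1$.

We first join these trajectories without regard to the spectrum, by altering the field in $0<s<\tau$ as follows.

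1. On $[0,1]$, slow the dependence on $s$ smoothly to a stop. This does not increase $Q$.
2. Keeping the null fixed, scale the nonlinear part of the pattern to zero. This lowers $H$, and $\partial_sE$ vanishes at the null.
3. Deform $J$ to the identity through matrices with $\det J>0$ and $\sigma>1/B$, which form a connected set. On the way, let $1/\sigma$ pass through a value between $B_0$ and $B$.
4. Move the null to the origin with speed at most one, and hold it there.

Perform the same operations in reverse near $s=\tau$. They occupy a bounded range of $s$, so the construction works for every large $\tau$. Approximate the alteration, in $C^3$ near the trajectory, by a smooth $\mathcal H$-valued function $G(s)$ supported in $(0,\tau)$. Then $E_0+G$ has an endless trajectory with $\sup Q<B$.

We next realize this field up to a phase factor and an arbitrarily small error $\varepsilon$. Errors are measured in $C^3$ on a wide tube around the trajectory. We make four choices, in this order.

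1. Take $t_0$ so large that $\int(1+|t|)^3\|\hat G(t-t_0)\|_{\mathcal H}\,dt$, over $t\notin[t_0/2,2t_0]$, is below $\varepsilon t_0^{-3}$. This is possible because $\hat G$ decays faster than any power.
2. In $E_0$, replace each of the finitely many distinct $F_m$ by a nearby Cameron–Martin function. Then replace $g$ by a nearby Schwartz function whose spectrum lies in a compact interval $[t_1,t_2]\subset I$. The result $E_0'$ is an $\mathcal H$-valued function of $s$, bounded together with each of its derivatives. It can be made to lie within $\varepsilon t_0^{-3}$ of $E_0$.
3. Take a filter $\chi$ with $\hat\chi\in C_c^\infty(I)$ and $0\le\hat\chi\le1$, such that $\hat\chi=1$ on $[t_1,t_2+t_0]$ and on $[t_0/2,2t_0]$.
4. Take a phase $\phi$ with $0\le\phi'\le t_0$ and with $\phi'=t_0$ on $[0,\tau]$. Let $\phi$ vanish far to the left and equal a multiple of $2\pi$ far to the right. Let $\phi'$ vary very slowly.

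The function

$$
W=(e^{i\phi}-1)E_0'+e^{i\phi}G \tag{18}
$$

has compact support in $s$. The filter leaves $E_0'$ unchanged, and by the first choice it changes $e^{i\phi}G$ by $O(\varepsilon t_0^{-3})$. For the remaining term, insert

$$
\phi(s-s')=\phi(s)-s'\phi'(s)+O(s'^2\sup|\phi''|)
$$

in the convolution. Since $\hat\chi(t+\phi'(s))=1$ for $t\in[t_1,t_2]$, the difference $\chi*(e^{i\phi}E_0')-e^{i\phi}E_0'$ tends to zero uniformly as the chirp is slowed. Its derivatives remain bounded, so by interpolation it also tends to zero in $C^3$. Thus $\chi*W=W+O(\varepsilon t_0^{-3})$ for a slow enough chirp.

Now $\chi*W=g*u$, where $\hat u=\hat\chi\hat W/\hat g$ and $u$ is an $\mathcal H$-valued Schwartz function. Truncate $u$ to a long finite interval and add it to the noise. This changes finitely many layers by Cameron–Martin functions. The new field is

$$
E_{\rm new}=e^{i\phi}(E_0+G)+(e^{i\phi}-1)(E_0'-E_0)+O(\varepsilon t_0^{-3}). \tag{19}
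$$

Hence $e^{-i\phi}E_{\rm new}=E_0+G+O(\varepsilon)$. Keep the old markers outside $[0,\tau]$ and place the others on the trajectory. We obtain a sequence of layers in the support, with $\inf w_n>0$, that consists of the two chosen strings outside a finite central part.

Finally, let the central layers vary in small neighborhoods with bounded $\xi$. Let the flanking strings vary in small neighborhoods within $\Omega_a$ and $\Omega_{a'}$. Each of these sets has positive probability, and the $V_n$ stay uniformly bounded by Lemma 1.

At a junction far enough out on either flank, the first condition in Eq. (13) holds. All the $w_n^{(d)}$ are also positive there. For large $d$ this follows from Eq. (11) and Lemma 1, and for the remaining $d$ from Eq. (14) and the choice of strings. Such junctions are therefore cuts when the $U_n$ are small, which proves $Z_n(a,a')>0$.

Using $\tau$ and $\tau+1$ with the same numbers of flanking strings gives consecutive lengths. The passage through $1/\sigma>B_0$ gives the last assertion. ∎

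We can now sum over the pieces. Decomposing at the first cut gives

$$
Z_n(a,a')=f_n(a,a')+\sum_{0<m<n}\sum_{a''}f_m(a,a'')Z_{n-m}(a'',a'), \tag{20}
$$

and there is a similar equation for the last cut. Both also hold for free ends, and with the factor $e^{i\mathbf k\cdot\mathbf x_n}$ inserted, because displacements add.

The sequence $Z_n(a,a)$ is supermultiplicative. Let $1/z_*=\sup_nZ_n(a,a)^{1/n}$ be its growth rate. By Lemma 3, this rate is the same for all states, and $Z_n(a,a')\lesssim z_*^{-n}$.

Multiply every weight of length $n$ by $z_1^n$, where $z_1=\min(z_*,2/\gamma)$. Equation (16) then gives $f_n(a,a')\lesssim n^{-N}$ for two states. For a free left end, put $\Sigma_n=\sum_{m\le n}\sum_af_m(\circ,a)$. Equation (20) gives $Z_n(\circ,a)\lesssim\Sigma_n$, so Eq. (16) yields

$$
\Sigma_n-\Sigma_{n-1}\lesssim n^{-N}\Sigma_n+2^{-n}.
$$

Thus $\Sigma_n$ is bounded and $f_n(\circ,a)\lesssim n^{-N}$. The same holds for a free right end. It follows that $Z_n\le f_n(\circ,\circ)+O(1)$. By Eq. (16), $Z_n$ is then bounded and $f_n(\circ,\circ)\lesssim n^{-N}$. Comparison with Eq. (12) forces $z_1\le1/\gamma$, so in fact $z_1=z_*$.

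With this normalization, the irreducible matrix $\mathsf F=\sum_nf_n(a,a')$ has spectral radius one. It cannot be larger, because the $Z_n(a,a')$ are bounded. Suppose that it were smaller. In the row-sum norm weighted by its Perron eigenvector, we would have $\|\mathsf F\|<\kappa$ for some $\kappa<1$.

Let $x(z)$ be the norm of the matrix $1+\sum_{n\le m}Z_nz^n$. In Eq. (20), bound the $f_n$ with $n>n_0$ by Eq. (16). For large $n_0$, and for $z$ in an interval $[1,1+\eta]$ independent of $m$, this gives

$$
x\le1+\kappa x+\varepsilon x^2
$$

with $\varepsilon$ as small as we wish. The inequality excludes the value $x=2/(1-\kappa)$, while $x(1)\le1/(1-\kappa)$. By continuity, $x(1+\eta)$ is bounded uniformly in $m$. This contradicts the definition of $z_*$.

Fix a state $a$ and group the pieces into excursions between successive visits to it. Deleting the row and column of $a$ from $\mathsf F$ leaves a matrix with spectral radius below one, so the sums over intermediate states converge. We obtain

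$$
\sum_nZ_n(\mathbf k)z^n=\mathcal R(z,\mathbf k)+\frac{\mathcal A(z,\mathbf k)}{1-\Phi(z,\mathbf k)},\qquad \Phi=\langle z^\ell e^{i\mathbf k\cdot\mathbf Y}\rangle. \tag{21}
$$

The last average is over the length $\ell$ and displacement $\mathbf Y$ of one excursion. The excursion weights sum to one because $\mathsf F$ has spectral radius one. We have $\mathcal A(1,\mathbf 0)>0$, since Eqs. (12) and (16) force cuts to occur and Lemma 3 connects them to $a$.

Each derivative in $z$ or $\mathbf k$ costs a factor $\lesssim n$. The functions $\mathcal R$, $\mathcal A$ and $\Phi$ therefore have at least $N-3$ continuous derivatives for $|z|\le1$. By Lemma 3, the possible values of $\ell$ have no common divisor. So $1-\Phi(z,\mathbf 0)$ has only one zero in the closed unit disc, a simple zero at $z=1$.

A function analytic in the disc with $N'$ continuous derivatives up to the boundary has Taylor coefficients $O(n^{-N'})$. Each $\mathbf k$-derivative of $Z_n$ at $\mathbf k=0$ is therefore a polynomial in $n$, determined by the pole at $z=1$, plus such a remainder. The exponent $N'$ grows without bound with $j$.

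The zeroth derivative gives the first part of Eq. (5), with $e^\lambda=c_2z_*$. The first derivative vanishes by isotropy, so the coefficient of its double pole vanishes and $\langle\mathbf Y\rangle=0$. Hence $\nabla_{\mathbf k}\Phi(z,\mathbf 0)=O(1-z)$, and the second derivative has only a double pole. This gives the second part of Eq. (5), with

$$
D=\frac{\langle Y^2\rangle}{4\langle\ell\rangle},\qquad C=\frac{2\pi\langle Y^2\rangle}{\langle\ell\rangle}. \tag{22}
$$

The marker error in Eq. (8) affects only $b$. The steps have a joint density, so $\mathbf Y$ has a density and $D>0$. Isotropy also makes the covariance of $\mathbf Y$ a multiple of the identity.

In a derivative of order $l$, the pole has order at most $1+l/2$. This order is reached only when all the derivatives fall in pairs on $\Phi$. The leading poles are thus those of

$$
\frac{\mathcal A(1,\mathbf 0)}{\langle\ell\rangle\,(1-z+Dk^2)}.
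$$

They give the moments of the characteristic function $e^{-Dk^2n}$, which proves the Gaussian limit.

To see that $\lambda>0$, note that $S(T)\langle e^{\Lambda}\rangle_T\le1$. Jensen's inequality then gives $\langle\Lambda\rangle_T\le\lambda T+O(1)$. On the other hand, the normalized weights $Z_n(\circ,a)$ and $Z_n(a,\circ)$ tend to positive limits, by the same pole argument. By Eq. (15), the lossy return of Lemma 3 therefore starts at each point far from the ends with probability bounded below. Hence $\langle\Lambda\rangle_T\gtrsim T$, and $\lambda>0$.

It remains to allow noninteger $T$. The proof works for layers of any thickness $h$, so the results hold along every sequence $T=nh$. Kingman's theorem [17] states that a continuous function with a limit along every such sequence has a limit as $T\to\infty$.

The factor $e^{-\Lambda(T)}$ is continuous, because $\Lambda$ diverges as $Q$ approaches $B$, and $R\le B^2T$. So $S(T)$ and all the moments are continuous in $T$. Apply Kingman's theorem in turn to $T^{-1}\ln S$, to $e^{\lambda T}S$, to the scaled moments, to $\langle R^2\rangle_T-4DT$, and to the remainders in Eq. (5) multiplied by powers of $T$. This completes the proof.

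In conclusion, the diffusion of phase singularities and their exponential survival both follow from Gaussian field statistics, even though the field never loses its memory in frequency. The relation between $D'_{\rm s}$ and $D_{\rm p}$ is exact in this model, with the constant of Eq. (22). The slope of $\langle R^2\rangle$ converges faster than any power of the shift, whereas the ratio $\langle R^2\rangle/T$ retains a bias $b/T$, so $D'_{\rm s}$ should be read from the slope. Subdiffusion such as that of Ref. [12] must either be transient or arise outside our assumptions, for example from slowly decaying field correlations. We have not evaluated $C$ numerically or shown that it is independent of aperture and resolution. The ideal limit $B=\infty$, the walls of a finite tube and non-Gaussian mesoscopic correlations are not covered by the proof.
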